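# The seesaw theorem and the Picard group of the moduli of $\mathbf{SL}_r/\mu_s$-bundles on a curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a curve of positive genus and $G=\mathbf{SL}_r/\mu_s$. Let $\pi:\mathcal M_{\mathbf{SL}_r}(d)\to\mathcal M_G(d)$ be the natural morphism from the stack of vector bundles with fixed determinant of degree $d$ to the stack of $G$-bundles. Laszlo proved, in characteristic $0$, that the $k$-th power of the determinant bundle $\mathcal D$ descends through $\pi$ exactly when $s/(s,r/s)$ divides $k$ ([La], theorem 5.7). The necessity of this condition and the case $s=r$ are already in [B-L-S], §3. The difficulty is to construct the descended line bundle in general.

Laszlo does this by developing descent for torsors under a group stack. He obtains a linearization over the jacobian from Mumford's theta groups, transports it to $\mathcal M_{\mathbf{SL}_r}(d)$ using the Picard group of that stack, and checks the cocycle conditions. The theorem has since been generalized twice. Teleman [Te] uses topological and analytic methods over $\mathbf C$. Biswas and Hoffmann [B-H] treat reductive groups in any characteristic, combining Laszlo's descent with Faltings' theorem on the simply connected case.

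We give here a direct proof, valid in any characteristic (theorem 4.3). The idea is to let the determinant vary. The stack of pairs $(E,N)$ with $\det E=N^{r/s}$ and $\deg E=d$ also maps onto $\mathcal M_G(d)$. Up to scalar automorphisms its fibres are jacobians, hence complete and *connected*. By the seesaw theorem, a line bundle which is trivial on each fibre descends, and no descent datum has to be constructed. If $\kappa$ is a theta characteristic and $kr=as^2$, then
$$(\det R\Gamma(E\otimes\kappa))^{-k}\otimes(\det R\Gamma(N\otimes\kappa))^{a}$$
is such a line bundle, and it becomes $\mathcal D^k$ when $N$ is fixed. The argument needs no linearization under a group stack, no theta group, no loop group and no knowledge of $\operatorname{Pic}(\mathcal M_{\mathbf{SL}_r}(d))$.

Several ingredients are borrowed. The group $H$ of section 1 is the group $C_A\mathbf{SL}_r$ of [B-L-S], 2.1, for $A=\mu_s$; it serves there to define the stacks with fixed determinant. Lemma 2.2 is a variant of formulas of Drezet–Narasimhan [D-N] and Donagi–Tu ([D-T], proposition 3 and corollary 6). The twist by $\kappa$ is familiar from the pfaffian bundles of [L-S]. Lemma 4.2 is the necessity argument of [B-L-S]. What is new, to our knowledge, is the proof of sufficiency.

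## Notation

The ground field $\mathbf k$ is algebraically closed, of any characteristic. The curve $X$ is smooth, projective and connected, of genus $g$, and $x$ is a closed point of $X$. The hypothesis $g>0$ is used only in 4.2 and 4.3; genus $0$ is treated in remark 4.4. We write $J$ for the jacobian, $m_J$ for multiplication by $m$ on $J$, and $\mathcal P$ for the Poincaré bundle on $X\times J$, trivialized along $\{x\}\times J$. Pull-backs by projections are omitted.

We fix integers $r\ge2$, $s\ge1$ and $d$ with $s\mid r\mid ds$, and write
$$r=ns,\qquad d=ne,\qquad G=\mathbf{SL}_r/\mu_s .$$
The stack $\mathcal M_{\mathbf{SL}_r}(d)$ classifies rank $r$ vector bundles $E$ on $X$ with an isomorphism $\mathcal O(dx)\simeq\det E$. All the moduli stacks below are algebraic and locally of finite type over $\mathbf k$ (see [B-H], 2.2).

For a vector bundle $F$ on $X\times S$ and $y\in X(\mathbf k)$, let $F_y$ be the restriction of $F$ to $\{y\}\times S$, and put $\mathcal D(F)=(\det R\,pr_{S*}F)^{-1}$. This line bundle on $S$ commutes with base change and is multiplicative in short exact sequences [K-M]. The homothety $z$ of $F$ acts on it by $z^{-\chi}$, where $\chi$ is the Euler characteristic of $F$ on the fibres. The sequence $0\to F(-y)\to F\to F_y\to0$ gives
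$$\mathcal D(F(-y))\simeq\mathcal D(F)\otimes\det F_y.\tag{0.1}$$
The determinant bundle is $\mathcal D=\mathcal D(\mathcal U)$, where $\mathcal U$ is the universal bundle on $X\times\mathcal M_{\mathbf{SL}_r}(d)$.

## 1. Generalities on lifts of $G$-bundles

**1.1.** Consider the smooth group
$$H=\{(h,t)\in\mathbf{GL}_r\times G_m\ :\ \det h=t^n\}\simeq\mathbf{SL}_r\rtimes G_m ,$$
and embed $G_m$ in its centre by $z\mapsto(z,z^s)$. This central subgroup meets $\mathbf{SL}_r=\{t=1\}$ in $\mu_s$. The two subgroups generate $H$ as an fppf sheaf, as one sees by extracting an $s$-th root of $t$. We therefore have a central extension
$$1\to G_m\to H\to G\to1 .$$
An $H$-bundle is a pair $(E,N)$, consisting of a rank $r$ vector bundle and a line bundle, together with an isomorphism $N^n\simeq\det E$. Its twist by a line bundle $L$, viewed as a torsor under the central $G_m$, is
$$L\cdot(E,N)=(E\otimes L,\ N\otimes L^s).$$

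Let $Q$ be an $H$-bundle on a scheme and $P=Q/G_m$ the associated $G$-bundle. A *lift* of $P$ is an $H$-bundle $Q'$ with an isomorphism $Q'/G_m\simeq P$. The functor $L\mapsto L\cdot Q$ is an equivalence from the groupoid of line bundles to the groupoid of lifts of $P$. A quasi-inverse sends $Q'$ to the $G_m$-torsor of isomorphisms $Q\to Q'$ inducing the identity of $P$.

**1.2.** Every $G$-bundle on $X$ has a lift $(E,N)$, because the obstruction lies in $H^2(X,G_m)$, which vanishes by Tsen's theorem. By 1.1, the class of $\deg E=n\deg N$ modulo $r$ does not depend on the lift. It is the *degree* of the $G$-bundle, and $\mathcal M_G(d)$ is the component of the stack of $G$-bundles on which the degree is $d$.

Let $\mathcal M_H(e)$ be the stack of $H$-bundles $(E,N)$ on $X$ with $\deg N=e$. The morphism $\pi$ is by definition the composite
$$\mathcal M_{\mathbf{SL}_r}(d)\xrightarrow{\ i\ }\mathcal M_H(e)\xrightarrow{\ q\ }\mathcal M_G(d),$$
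where $i(E)=(E,\mathcal O(ex))$ and $q$ is extension of the structure group.

**Lemma 1.3.–** *The stack $\mathcal M_H(e)$ is smooth, and $q$ is smooth and surjective. For any scheme $S$ and any object $Q$ of $\mathcal M_H(e)$ over $S$, twisting $Q$ defines an isomorphism of $S$-stacks*
$$S\times J\times BG_m\ \xrightarrow{\ \sim\ }\ S\times_{\mathcal M_G(d)}\mathcal M_H(e).$$

*Proof*: let $T$ be an affine scheme, $T_0\subset T$ a subscheme defined by an ideal $I$ of square zero, and $Q_0$ an $H$-bundle on $X\times T_0$. Since $H$ is smooth, the obstruction to extending $Q_0$ to $X\times T$ lies in $H^2(X\times T_0,\operatorname{ad}Q_0\otimes I)$. Since $H\to G$ is smooth with kernel $G_m$, the obstruction to extending it as a lift of a given $G$-bundle on $X\times T$ lies in $H^2(X\times T_0,\mathcal O\otimes I)$. Both groups vanish because $X$ is a curve and $T_0$ is affine. Hence $\mathcal M_H(e)$ and $q$ are smooth.

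A $G$-bundle of degree $d$ on $X$ has a lift with $\deg N\equiv e \pmod s$, and a twist achieves $\deg N=e$. So the image of $q$, which is open, contains all $\mathbf k$-points, and $q$ is surjective.

The fibre product classifies the lifts of $q(Q)$ with $\deg N=e$. By 1.1, it is the product of $S$ with the stack of line bundles of degree $0$ on $X$. The latter is $J\times BG_m$, by means of $L\mapsto(L\otimes L_x^{-1},L_x)$. ∎

## 2. A computation on the jacobian

**2.1.** Choose a line bundle $\kappa$ on $X$ with $\kappa^2\simeq\omega_X$; it exists because $J(\mathbf k)$ is divisible. Then $\Theta=\mathcal D(\kappa\otimes\mathcal P)$ is the line bundle of the theta divisor $\{L: H^0(X,\kappa\otimes L)\ne0\}$. It satisfies $\chi(\Theta)=1$, and it is symmetric by Serre duality. The theorem of the cube ([Mu], §6, corollary 3) therefore gives, for every integer $m$,
$$\mathcal D(\kappa\otimes\mathcal P^m)\simeq m_J^*\Theta\simeq\Theta^{m^2}.\tag{2.1.1}$$
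For a divisor $\Delta=\sum c_y\,y$ on $X$, we denote by $\mathcal P_\Delta$ the line bundle $\bigotimes\mathcal P_y^{c_y}$ on $J$.

**Lemma 2.2.–** *Let $F$ be a vector bundle of rank $\rho\geq1$ on $X$ with $\det F\simeq\mathcal O(\Delta)$. For every integer $m$,*
$$\mathcal D(F\otimes\kappa\otimes\mathcal P^m)\simeq\Theta^{\rho m^2}\otimes\mathcal P_\Delta^{-m}.$$

*Proof*: suppose first that $F=\mathcal O(\Delta)$. For $\Delta=0$ the formula is (2.1.1). By (0.1), replacing $\Delta$ by $\Delta-y$ multiplies both sides by $\mathcal P_y^m$, so the formula holds for all $\Delta$. In general, $F$ has a filtration with quotients $\mathcal O(\Delta_1),\dots,\mathcal O(\Delta_\rho)$, and we can choose $\Delta_\rho$ in its linear equivalence class so that $\sum\Delta_j=\Delta$. Multiplicativity of $\mathcal D(\cdot)$ gives the result. ∎

## 3. Descent of line bundles along $q$

We use the classical seesaw theorem ([Mu], §5, corollary 6): if $S$ is a variety and $Y$ a complete variety, a line bundle on $S\times Y$ which is trivial on $\{t\}\times Y$ for every $t\in S(\mathbf k)$ is the pull-back of a line bundle on $S$.

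**Proposition 3.1.–** *Let $\mathcal A$ be a line bundle on $\mathcal M_H(e)$. Assume that for every $\mathbf k$-point $(E,N)$:*

*(a) the group $G_m$ of automorphisms $(z,z^s)$ of $(E,N)$ acts trivially on the fibre of $\mathcal A$;*

*(b) the pull-back of $\mathcal A$ by the morphism $J\to\mathcal M_H(e)$ defined by $\mathcal P\cdot(E,N)$ is trivial.*

*Then $q_*\mathcal A$ is a line bundle on $\mathcal M_G(d)$, and the canonical map $q^*q_*\mathcal A\to\mathcal A$ is an isomorphism.*

*Proof*: since $q_*$ commutes with smooth base change, both assertions are local on $\mathcal M_G(d)$ for the smooth topology. Cover $\mathcal M_H(e)$ by smooth morphisms from connected affine schemes $S$. By lemma 1.3, these schemes are smooth varieties and form a smooth cover of $\mathcal M_G(d)$, over which $q$ becomes the projection
$$p:\ S\times J\times BG_m\to S .$$
The pull-back of $\mathcal A$ to the source of $p$ amounts to a line bundle $A$ on the connected scheme $S\times J$ and a character by which $G_m$ acts on $A$. By (a), the character is trivial. By (b) and the seesaw theorem, $A$ comes from a line bundle $B$ on $S$. Thus $\mathcal A$ pulls back to $p^*B$. As $p_*\mathcal O=\mathcal O_S$, the projection formula gives $p_*p^*B=B$, and both assertions follow. ∎

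## 4. Application to the Picard group of $\mathcal M_G(d)$

**4.1.** We say that $\mathcal D^k$ *descends* to $\mathcal M_G(d)$ if it lies in the image of $\pi^*:\operatorname{Pic}(\mathcal M_G(d))\to\operatorname{Pic}(\mathcal M_{\mathbf{SL}_r}(d))$. Note that $k$ is a multiple of $s/(s,r/s)$ if and only if $s\mid kn$.

The line bundle $\det\mathcal U_y$ on $\mathcal M_{\mathbf{SL}_r}(d)$ is trivial for every $y$. By (0.1), twisting $\mathcal U$ by a divisor of $X$ does not change the class of $\mathcal D(\mathcal U)$. In particular
$$\mathcal D(\mathcal U\otimes\kappa)\simeq\mathcal D.\tag{4.1.1}$$

The next lemma and its proof follow [B-L-S], proposition 3.1 and the remark after it.

**Lemma 4.2.–** *Assume $g>0$. If $\mathcal D^k$ descends to $\mathcal M_G(d)$, then $s\mid kn$.*

*Proof*: the $H$-bundle
$$Q=\big(\mathcal O^{\oplus(r-1)}\oplus\mathcal P^{-n}(dx),\ \mathcal P^{-1}(ex)\big)$$
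on $X\times J$ defines a morphism $u:J\to\mathcal M_H(e)$. We have
$$\mathcal P\cdot(\mathrm{Id}_X\times s_J)^*Q\simeq\big(\mathcal P^{\oplus(r-1)}\oplus\mathcal P^{1-r}(dx),\ \mathcal O(ex)\big).$$
The right-hand side defines a morphism $f:J\to\mathcal M_{\mathbf{SL}_r}(d)$. Twisting does not change the associated $G$-bundle, so $\pi\circ f\simeq q\circ u\circ s_J$. Since $\mathcal P_x$ is trivial, (4.1.1) and lemma 2.2 give
$$f^*\mathcal D\simeq\Theta^{(r-1)+(r-1)^2}=\Theta^{r(r-1)} .$$
If $\mathcal D^k$ descends, then $\Theta^{kr(r-1)}\simeq s_J^*B$ for some line bundle $B$ on $J$. On $J$ one has $\chi(M)=(M^g)/g!$ for every line bundle $M$ ([Mu], §16), and $s_J$ has degree $s^{2g}$. Hence
$$\big(kr(r-1)\big)^g=s^{2g}\chi(B).$$
The rational number $kr(r-1)/s^2=kn(r-1)/s$ thus has an integral $g$-th power, so it is an integer. As $s$ is prime to $r-1$, it divides $kn$. ∎

**Theorem 4.3.–** *Assume $g>0$, the characteristic of $\mathbf k$ being arbitrary. Then $\mathcal D^k$ descends to $\mathcal M_G(d)$ if and only if $s/(s,r/s)$ divides $k$.*

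*Proof*: the condition is necessary by lemma 4.2. Conversely, suppose that $kn=as$ with $a\in\mathbf Z$. Let $(\mathcal E,\mathcal N)$ be the universal pair on $X\times\mathcal M_H(e)$, and put
$$\mathcal A=\mathcal D(\mathcal E\otimes\kappa)^{k}\otimes\mathcal D(\mathcal N\otimes\kappa)^{-a}.\tag{4.3.1}$$
We check the hypotheses of proposition 3.1 at a point $(E,N)$.

(a) We have $\chi(E\otimes\kappa)=ne$ and $\chi(N\otimes\kappa)=e$. So $(z,z^s)$ acts on the fibre of $\mathcal A$ by $z^{-kne+ase}=1$.

(b) Write $N\simeq\mathcal O(\Delta)$, so that $\det E\simeq\mathcal O(n\Delta)$, and put $W=\Theta^s\otimes\mathcal P_\Delta^{-1}$. Lemma 2.2 gives
$$\mathcal D(E\otimes\kappa\otimes\mathcal P)\simeq\Theta^{r}\otimes\mathcal P_\Delta^{-n}=W^n,\qquad
\mathcal D(N\otimes\kappa\otimes\mathcal P^s)\simeq\Theta^{s^2}\otimes\mathcal P_\Delta^{-s}=W^s .$$
So the pull-back of $\mathcal A$ to $J$ is $W^{kn-as}=\mathcal O_J$.

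Therefore $q_*\mathcal A$ is a line bundle on $\mathcal M_G(d)$, and $\pi^*q_*\mathcal A\simeq i^*\mathcal A$. Under $i$, the first factor of (4.3.1) pulls back to $\mathcal D^k$, by (4.1.1). The second pulls back to a trivial bundle, because $\mathcal N$ becomes the constant family $\mathcal O(ex)$. Hence $\pi^*q_*\mathcal A\simeq\mathcal D^k$. ∎

**Remark 4.4.–** For $g=0$, the bundle $\mathcal D^k$ descends if and only if $s\mid kd$, in agreement with [La], remark 5.6. Indeed, $\pi$ sends the homotheties $z\in\mu_s$ of $E$ to the identity, and this group scheme acts on the fibre of $\mathcal D^k$ by the character $z^{-k(d+r)}$. Descent thus forces $s\mid k(d+r)$, that is, $s\mid kd$. Conversely, if $k(d+r)=bs$, the line bundle $\mathcal A=\mathcal D(\mathcal E)^k\otimes\mathcal N_x^{\,b}$ satisfies condition (a) of proposition 3.1. Condition (b) is automatic because $J$ is a point. So $\pi^*q_*\mathcal A\simeq i^*\mathcal A\simeq\mathcal D^k$.

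**Remark 4.5.–** Let $\mathbf k=\mathbf C$ and $g>0$. By [B-L-S] (proposition 1.5, 2.4 and §3), the group $\operatorname{Pic}(\mathcal M_{\mathbf{SL}_r}(d))$ is freely generated by $\mathcal D$, and the kernel of $\pi^*$ is isomorphic to $(\mathbf Z/s\mathbf Z)^{2g}$. These facts were not used above. Together with theorem 4.3 they give
$$\operatorname{Pic}(\mathcal M_G(d))\simeq(\mathbf Z/s\mathbf Z)^{2g}\oplus\mathbf Z .$$
The proof also provides an explicit generator modulo torsion: it is $q_*\mathcal A$, where $\mathcal A$ is given by (4.3.1) with $k=s/(s,n)$ and $a=n/(s,n)$.

## References

Statement numbers in [B-L-S], [B-H], [D-T] and [La] refer to the arXiv versions.

[B-L-S] A. Beauville, Y. Laszlo, C. Sorger, *The Picard group of the moduli of $G$-bundles on a curve*, Compositio Math. **112** (1998), 183–216; alg-geom/9608002.

[B-H] I. Biswas, N. Hoffmann, *The line bundles on moduli stacks of principal bundles on a curve*, Doc. Math. **15** (2010), 35–72; arXiv:0805.2915.

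[D-T] R. Donagi, L. W. Tu, *Theta functions for $\mathrm{SL}(n)$ versus $\mathrm{GL}(n)$*, Math. Res. Lett. **1** (1994), 345–357; alg-geom/9303004.

[D-N] J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. **97** (1989), 53–94.

[K-M] F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I: preliminaries on "det" and "Div"*, Math. Scand. **39** (1976), 19–55.

[La] Y. Laszlo, *Linearization of group stack actions and the Picard group of the moduli of $\mathrm{SL}_r/\mu_s$-bundles on a curve*, Bull. Soc. Math. France **125** (1997), 529–545; alg-geom/9610002.

[L-S] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic $G$-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. **30** (1997), 499–525.

[Mu] D. Mumford, *Abelian varieties*, Oxford University Press (1970).

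[Te] C. Teleman, *Borel–Weil–Bott theory on the moduli stack of $G$-bundles over a curve*, Invent. Math. **134** (1998), 1–57.
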